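\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tN}{\widetilde{N}}

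\begin{document}

\title{On irreducibility of compatible systems of arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compatible systems of any dimension over any number field, without assuming automorphy. We show that if one member is Lie-irreducible, and its derived monodromy group is simple and preserves no quadratic form, then the members above a density one set of primes are Lie-irreducible of the same type. The same holds for regular symplectic or orthogonal systems of squarefree dimension. If the given member avoids a finite set of primes, the method allows up to four interchangeable simple factors. In the axiomatic setting of Larsen and Pink, the conclusion fails for five.
\end{abstract}

\maketitle

\section{Introduction}

By Faltings' theorems, the rational Tate modules of an abelian variety over a number field are semisimple, and their commutants come from one algebra of endomorphisms. Hence if one of them is absolutely irreducible, all of them are. The same behaviour is expected in general; compare \cite[Conjecture 1.2]{Da25}.

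\begin{conj}\label{conj}
Let $\{\rho_\lambda\}$ be a strictly compatible system of a number field $K$ with one irreducible member. Then every $\rho_\lambda$ is irreducible, and all but finitely many are residually irreducible.
\end{conj}

For $K=\Q$, dimensions $4$, $5$ and $6$ are studied in \cite{Hu23}, \cite{DWW24} and \cite{Da25}. Regular systems of spin type are studied in \cite{Sp26}. For polarized automorphic systems of totally real or CM fields, irreducibility is known on a set of primes of positive density \cite{PT15}, and on a set of density one in many dimensions \cite{FW25,Da26}. The main tool in this subject is potential automorphy, which restricts both the base field and the Hodge--Tate weights.

Over a general number field one knows that the formal bi-character is independent of $\lambda$ \cite{Se81,Hu13}. This often suffices in type A; see \cite{TA26}. In the other types it cannot suffice, because the monodromy group has proper semisimple subgroups of the same rank. Larsen and Pink \cite[Theorem 9.1]{LP92} proved that, outside a set of density zero, the Weyl group at $\ell$ depends only on the Frobenius class of $\ell$ in a fixed number field. This allows the group to vary with the class, and it says nothing about one given prime. Dai \cite{Da26} passed from one prime to a density one set for automorphic systems of type $G_2$ in dimension $7$. We do so for groups of every type and over every number field.

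Let $\rho_{\lambda_0}$ be Lie-irreducible. Its \emph{semisimple type} is the pair $(\fg,V)$ formed by the Lie algebra of its derived monodromy group and the tautological representation. This is an exterior tensor product of \emph{factors} $(\fg_i,V_i)$ with $\fg_i$ simple. Let $\Omega$ be the multiset of weights of $V$, and let $\Aut(\Omega)$ be the finite group of linear maps preserving it. We call $(\fg,V)$ \emph{saturated} if every reflection in $\Aut(\Omega)$ lies in the Weyl group of $\fg$. A compatible system has \emph{constant sign} if all of its members factor through $\mathrm{GSp}_n$, or all of them factor through $\mathrm{GO}_n$. We assume one of the following.
\begin{enumerate}[(a)]
\item $(\fg,V)$ is saturated, and no factor comes from a representation of $\SO_{2m+1}$ with $m\ge1$.
\item The system has constant sign, and $(\fg,V)$ is either saturated, or the tensor product of the standard representation of $\SO_{2m}$, $m\geq3$, with a saturated type of odd dimension (possibly $1$).
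\end{enumerate}
In both cases $\Aut(\Omega)$ permutes the factors. Let $r$ be the largest size of an orbit of factors that are not of type A. Factors in one orbit have equal dimension, so $r\le4$ unless $n$ is divisible by the fifth power of a prime. Our results are the following.

\begin{thm}\label{main}
Let $\{\rho_\lambda:\Gal_K\to\GL_n(\overline E_\lambda)\}$ be an $E$-rational Serre compatible system of a number field $K$. There is a finite set $\Sigma$ of rational primes with the following property. Suppose that $\rho_{\lambda_0}$ is Lie-irreducible and that (a) or (b) holds. Let $\ell_0$ be the prime below $\lambda_0$.
\begin{enumerate}[(i)]
\item Suppose that $r\le1$, or that $r\le4$ and $\ell_0\notin\Sigma$. Then for all $\ell$ in a set of density one and all $\lambda\mid\ell$, the representation $\rho_\lambda$ is Lie-irreducible, has the same semisimple type as $\rho_{\lambda_0}$, and is residually irreducible.
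\item Suppose that $\ell_0\notin\Sigma$, with $r$ arbitrary. Then for all $\ell$ in a set of positive density there is $\lambda\mid\ell$ such that $\rho_\lambda$ is Lie-irreducible of the same semisimple type as $\rho_{\lambda_0}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{main2}
Let $\{\rho_\lambda\}$ be an $n$-dimensional Serre compatible system of a number field. Suppose that some $\rho_{\lambda_0}$ is Lie-irreducible of semisimple type $(\fg,V)$. The conclusion of Theorem \ref{main}(i) holds in each of the following cases.
\begin{enumerate}[(i)]
\item $\fg$ is simple and $V$ has no nonzero invariant symmetric form.
\item $\fg$ is simple of exceptional type.
\item $\rho_{\lambda_0}$ has distinct Hodge--Tate weights at one embedding of $K$, the system has constant sign, and either $\fg$ is simple or $n$ is squarefree.
\end{enumerate}
\end{cor}

Cases (i) and (ii) involve no condition on Hodge--Tate weights. For instance, (i) applies to the primitive cohomology in odd degree of a smooth projective variety, once it is Lie-irreducible with simple $\fg$ at one prime. Case (ii) contains \cite[Theorem 1.1]{Da26}.

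The bound on $r$ arises because a characteristic polynomial does not record which eigenvalues belong to which factor. The next result shows that it cannot be improved by using only the density of Frobenius elements.

\begin{prop}\label{five}
There are a profinite group $\Pi$, a dense subset $\mathcal F\subseteq\Pi$, and continuous representations $\rho_\ell:\Pi\to\GL_{7^5}(\overline\Q_\ell)$ for all odd primes $\ell$, with connected semisimple monodromy groups, such that:
\begin{enumerate}[(i)]
\item for $g\in\mathcal F$, the characteristic polynomial of $\rho_\ell(g)$ is rational and independent of $\ell$;
\item $\rho_\ell$ is Lie-irreducible with monodromy group $G_2^5$ if $\ell\equiv1\pmod 4$, and reducible if $\ell\equiv3\pmod4$.
\end{enumerate}
\end{prop}

These results fall short of Conjecture \ref{conj}. We prove that the exceptional set has density zero, not that it is finite, and we do not treat irreducible members that fail to be Lie-irreducible. Proposition \ref{five} concerns an abstract group, so it is not a counterexample to the conjecture.

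Several ingredients are borrowed. Frobenius tori are due to Serre \cite{Se81}. Their construction in Section \ref{tori}, and the use of many tori with independent splitting fields, come from \cite[Sections 4, 7 and 8]{LP92}; Section 10 of that paper has other abstract counterexamples. Starting this argument from a single irreducible member is the idea of \cite{Da26}. Forcing a large Galois group by prescribing local tori goes back to \cite{PR03}, and recovering roots from a formal character goes back to \cite{LP90}. The two points we add are the treatment of an arbitrary first prime, where the group may be ramified or not quasi-split, and the control of interchangeable factors.

Section \ref{prelim} recalls Frobenius tori and proves the lemmas on Weyl groups. Sections \ref{blocks}--\ref{end} prove Theorem \ref{main} and Corollary \ref{main2}. Section \ref{example} proves Proposition \ref{five}.

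\section{Preliminaries}\label{prelim}

\subsection{Compatible systems and $\lambda$-independence}

\begin{defn}
An $E$-rational Serre compatible system of $K$ is a family of continuous semisimple representations $\rho_\lambda:\Gal_K\to\GL_n(\overline E_\lambda)$, indexed by the finite places of a number field $E$, together with a finite set $S$ of places of $K$ and polynomials $P_v\in E[T]$ for the finite places $v\notin S$. Whenever $v\notin S$ and $\lambda$ have different residue characteristics, we require $\rho_\lambda$ to be unramified at $v$ and $\rho_\lambda(\Frob_v)$ to have characteristic polynomial $P_v$.
\end{defn}

We write $\bG_\lambda$ for the Zariski closure of the image of $\rho_\lambda$, and $\bG_\lambda^{\der}$ for the derived group of $\bG_\lambda^\circ$. The representation is \emph{Lie-irreducible} if $\bG_\lambda^{\der}$ acts irreducibly.

\begin{thm}\label{known}
Let $\{\rho_\lambda\}$ be a Serre compatible system.
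\begin{enumerate}[(i)]
\item \cite[Theorem 1.3]{BH26} After a finite extension of $E$, every $\rho_\lambda$ is defined over $E_\lambda$.
\item \cite{Se81} The kernel of $\Gal_K\to\bG_\lambda/\bG_\lambda^\circ$ does not depend on $\lambda$.
\item \cite{Se81}, \cite[Theorem 3.19, Remark 3.22]{Hu13} The pair formed by a maximal torus of $\bG_\lambda^\circ$ and its intersection with $\bG_\lambda^{\der}$ does not depend on $\lambda$, up to conjugacy in $\GL_n$.
\item \cite[Theorem 1.4]{BH26} For all $\lambda$ above a density one set of primes, every irreducible constituent of $\rho_\lambda$ is residually irreducible.
\end{enumerate}
\end{thm}

By (iv), the residual assertion of Theorem \ref{main} follows from the others, and those are unaffected by finite extensions of $E$ and $K$. We may therefore assume that
$$\rho_\ell=\prod_{\lambda\mid\ell}\rho_\lambda:\Gal_K\to(\Res_{E/\Q}\GL_n)(\Q_\ell)$$
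is defined, and that its algebraic monodromy group $\bG_\ell$ over $\Q_\ell$ is connected for every $\ell$. Each $\bG_\ell$ is reductive.

\subsection{Frobenius tori}\label{tori}

Fix embeddings $\overline\Q\subset\overline\Q_\ell$. Let $I$ be the set of embeddings $\tau:E\to\overline\Q$, so that $\Res_{E/\Q}\GL_n$ becomes $\GL_n^I$ over $\overline\Q$. Let $\mathbf D$ be its diagonal torus and let $\mathrm{ch}$ be the characteristic polynomial map.

By Chebotarev's theorem, the image under $\mathrm{ch}$ of a maximal torus of $\bG_\ell$ is the Zariski closure of the rational points $P_v$. Hence there is a subtorus $\bT\subseteq\mathbf D$ that is conjugate to a maximal torus of every $\bG_\ell$, and its conjugacy class is stable under $\Gal_\Q$.

Put $X=X^*(\bT)\otimes\Q$, and let $\widetilde\Omega_\tau\subset X$ be the multiset of weights of the $\tau$-component. Let $\cA$ be the finite group of pairs $(a,\pi)$, with $a\in\GL(X)$ and $\pi$ a permutation of $I$ induced by $\Gal_\Q$, such that $a\widetilde\Omega_\tau=\widetilde\Omega_{\pi\tau}$ for all $\tau$. Let $\cA^0$ be the normal subgroup where $\pi=1$. We give $X$ an $\cA$-invariant rational inner product.

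For each $\ell$ fix a conjugate of $\bG_\ell$ having $\bT$ as a maximal torus. This gives a root system $\Phi_\ell\subset X$ with Weyl group $W_\ell\subseteq\cA^0$. The Galois action on the characters of a maximal $\Q_\ell$-torus $\bS\subseteq\bG_\ell$ gives a homomorphism
$$\phi_{\bS}:\Gal_{\Q_\ell}\to\cA,$$
defined up to $W_\ell$-conjugacy. Its image normalizes $W_\ell$, and the coset $W_\ell\,\phi_{\bS}(\gamma)$ does not depend on $\bS$.

Let $Z\subset\bT$ be the union of the following proper closed subsets: the loci where two distinct characters in one $\widetilde\Omega_\tau$ agree, and the intersections $\bT\cap s\bT$ for $s\in S_n^I$ with $s\bT\ne\bT$. We call a place $v\notin S$ \emph{generic} if $P_v\notin\mathrm{ch}(Z)$.

\begin{lem}\label{frob}
To every generic $v$ one can attach a homomorphism $\phi_v:\Gal_\Q\to\cA$ inducing the natural action on $I$, with the following properties.
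\begin{enumerate}[(i)]
\item $\phi_v$ factors through the field generated by the conjugates of $E$ and of the roots of $P_v$.
\item If $v\nmid\ell$, then $\phi_v|_{\Gal_{\Q_\ell}}$ is $\cA^0$-conjugate to $\phi_{\bS}$ for some maximal torus $\bS\subseteq\bG_\ell$.
\item Given finitely many distinct primes $\ell_j$ and maximal tori $\bS_j\subseteq\bG_{\ell_j}$, there is a generic $v$ prime to all $\ell_j$ such that $\phi_v|_{\Gal_{\Q_{\ell_j}}}$ is $\cA^0$-conjugate to $\phi_{\bS_j}$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $t\in\bT\setminus Z$ lies in no conjugate $\bT'\neq\bT$ of $\bT$. The centralizer of $t$ equals that of $\bT$. If $t\in\bT'$, some element of this connected centralizer conjugates $\bT'$ into $\mathbf D$. The result is some $s\bT$ containing $t$, so it is $\bT$. Thus $\bT'=\bT$.

Choose a semisimple $g_v\in\GL_n(E)$ with characteristic polynomial $P_v$. It lies in exactly one conjugate $\bT_v$ of $\bT$, which is therefore defined over $\Q$. Let $\phi_v$ be the Galois action on its characters. Over the field in (i), $g_v$ is conjugate into $\bT$, so $\bT_v$ splits. Over $\Q_\ell$, the element $g_v$ is conjugate to the semisimple part of $\rho_\ell(\Frob_v)$. By uniqueness, the same conjugation carries $\bT_v$ to any maximal torus of $\bG_\ell$ containing this semisimple part. This proves (i) and (ii).

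A compact Zariski dense subgroup of a semisimple $\Q_\ell$-group is open. The primes $\ell_j$ are distinct, so the image of $\Gal_K$ in $\prod_j\bG_{\ell_j}^{\ad}(\Q_{\ell_j})$ is open. The conjugates of regular elements of the image of $\bS_j$ form an open subset of $\bG_{\ell_j}^{\ad}(\Q_{\ell_j})$ with $1$ in its closure. The product of these sets thus has a nonempty open preimage in $\Gal_K$. The preimage of $\mathrm{ch}(Z)$ is closed and nowhere dense, since $\bG_{\ell_1}$ is connected. Chebotarev's theorem gives (iii).
\end{proof}

In particular $\cA$ acts transitively on $I$, and $\cA=\cA^0\phi_v(\Gal_\Q)$.

\subsection{Symmetries of formal characters}

Let $(\fg,V)$ be irreducible, with factors $(\fg_i,V_i)$ of dimensions $n_i$. Let $\Phi$, $W$ and $Q=\bigoplus Q_i$ be its root system, Weyl group and root lattice, and put $X_i=Q_i\otimes\Q$. The differences of weights generate $Q$. Hence $\Aut(\Omega)$ preserves $Q$. It also preserves the inner product dual to $\sum_{\mu\in\Omega}\mu\otimes\mu$, for which the $X_i$ are mutually orthogonal.

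\begin{lem}\label{coprime}
Let $a\in\Aut(\Omega)$, and suppose that $aX_i$ is not orthogonal to $X_j$. Then $\gcd(n_i,n_j)>1$. If the lattice $Q_i$ is orthogonally indecomposable, then $n_i\mid n_j$.
\end{lem}

\begin{proof}
By Eichler's theorem, $Q$ is uniquely an orthogonal sum of indecomposable lattices, and $a$ permutes these. Regard $\Omega$ as a probability measure. Call a set $J$ of summands \emph{independent} if this measure is the product of its marginals along $J$ and along the complement $J^c$. The independent sets form a Boolean algebra. It is stable under $a$ and contains the set $J_i$ of summands of $Q_i$.

Each vertex of the convex hull of $\Omega$ has mass $1/n$. So for independent $J$, all vertices of the $J$-marginal have the same mass, say $1/n_J$, and $n_J$ is multiplicative on disjoint unions. The mass $1/n_{J^c}=n_J/n$ is a multiple of $1/n$, so $n_J$ is an integer. It exceeds $1$ if $J\ne\emptyset$, and $n_{J_i}=n_i$. Now take $J=aJ_i\cap J_j$, which is nonempty. Then $n_J$ divides $n_i$ and $n_j$, and it equals $n_i$ if $J_i$ has one element.
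\end{proof}

\begin{lem}\label{saturated}
If the $n_i$ are pairwise coprime, then $\Aut(\Omega)$ preserves every $X_i$, and $(\fg,V)$ is saturated as soon as its factors are. If $\fg$ is simple and $(\fg,V)$ is not saturated, then $V$ is orthogonal and one of the following holds:
\begin{itemize}
\item $\fg$ has type $A_2$ or $D_m$ with $m\ge3$, and a diagram involution fixes the highest weight;
\item $\fg$ has type $C_4$, and the weights lie in $Q$.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{coprime}. For simple $\fg$, the isometry group of $Q$ contains a reflection outside $W$ only in types $A_2$, $A_3=D_3$, $D_m$ and $C_4$. In types $A_2$ and $D_m$ such a reflection is a diagram involution modulo $W$. In type $C_4$ it moves the coset $\Z^4\setminus Q$, so the weights must lie in $Q$. All these representations are orthogonal.
\end{proof}

Now let $(\fg,V)$ be the semisimple type of $\rho_{\lambda_0}$. By Theorem \ref{known}(iii), we can identify the weights of any $\bG_\lambda^{\der}$ with $\Omega$. This gives a root system $\Phi_\lambda\subset Q$ of full rank, with Weyl group $W_\lambda\subseteq\Aut(\Omega)$.

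\begin{lem}\label{dominance}
Assume (a) or (b).
\begin{enumerate}[(i)]
\item $W$ is normal in $\Aut(\Omega)$, and $W_\lambda\subseteq W$ for every $\lambda$.
\item If $W_\lambda=W$, then $\rho_\lambda$ is Lie-irreducible of semisimple type $(\fg,V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is clear in the saturated case. Otherwise $V=V_1\otimes V'$, where $V_1$ has weights $\pm e_1,\dots,\pm e_m$ and $V'$ is saturated of odd dimension. The lattice $D_m$ is indecomposable, so $\Aut(\Omega)$ preserves $X_1$ and its complement by Lemma \ref{coprime}. Hence it normalizes $W$, and its only reflections outside $W$ are the sign changes $e_j\mapsto-e_j$.

Since $V'$ is self-dual of odd dimension, it is orthogonal and its zero weight has odd multiplicity. So every member of the system is orthogonal, and the weight $\nu=(e_j,0)$ has odd multiplicity. Suppose $W_\lambda$ contains the sign change of $e_j$. The corresponding root is a difference of weights, so it is $2e_j$. A root vector $u$ for $-2e_j$ maps the $\nu$-weight space isomorphically onto the $(-\nu)$-weight space. Then $\langle x,uy\rangle$ is a nondegenerate alternating form on a space of odd dimension, which is absurd.

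(ii) For $\alpha\in\Phi$ there is a unique $c>0$ with $c\alpha\in\Phi_\lambda$. It is an integer because $\alpha$ is primitive in $Q$. The coroot $\alpha^\vee/c$ is integral on $\Omega$, hence on $Q$, so $c\le2$. If $c=1$ for all $\alpha$, then $\Phi_\lambda=\Phi$, and we are done because the characters agree.

Suppose that $c=2$. Then $\alpha^\vee$ is even on all roots and weights. So $\alpha$ is a short root of a factor of type $B_m$, $m\ge1$, and that factor comes from $\SO_{2m+1}$. Thus we are in case (b). In the usual coordinates, $\Phi_\lambda$ has the component $\{\pm e_i\pm e_j,\pm2e_i\}$ of type $C_m$.

Let $\mu$ be the highest weight of $V$, let $\mu_1\ge\dots\ge\mu_k>0$ be its nonzero coordinates in this factor, and put $\mu'=\mu-e_k$. The multiplicity of $\mu'$ can be computed in the representation of the Levi subalgebra of type $B_{m-k+1}$ with highest weight $\mu_ke_k$. That representation lies in the $\mu_k$-th symmetric power of the standard one, so the multiplicity is one.

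The longest element of $W=W_\lambda$ negates both $\mu$ and $\mu'$. Hence the invariant form of $\rho_\lambda$ is nonzero on the irreducible $\bG_\lambda^{\der}$-summands containing these two weights, and the two summands are self-dual with the same sign. The sign of a self-dual irreducible representation with a weight $\nu$ is $(-1)^{\langle\nu,h\rangle}$, where $h$ is the sum of the positive coroots of $\Phi_\lambda$. But $\langle\mu-\mu',h\rangle$ is the height of $2e_k$ in $C_m$, which is the odd number $2(m-k)+1$. This is a contradiction.
\end{proof}

\subsection{Subgroups of Weyl groups}

Let $N$ be an irreducible Weyl group, not of type A, acting on a rational Euclidean space $Y$. Let $\tN$ be its normalizer in the isometry group of $Y$. As $2$ and $3$ are not rational squares, $\tN$ is the automorphism group of any root system in $Y$ with Weyl group $N$. Thus $\tN=N\ni-1$ outside types $D_m$ and $E_6$. In type $E_6$ we have $\tN=N\times\{\pm1\}$. In type $D_m$ with $m\ge5$, $\tN$ is the group of signed permutations. In type $D_4$ the twelve root lines fall into three \emph{frames} of four mutually orthogonal lines, and $N$ induces all permutations of the frames.

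\begin{defn}
A small coset is a set $N'b$, where $N'\subsetneq N$ is a reflection subgroup of full rank and $b\in\tN$ normalizes $N'$. A subset of $\tN$ is confined if there is a small coset containing an $\tN$-conjugate of each of its elements.
\end{defn}

\begin{lem}\label{confined}
None of the following is confined:
\begin{enumerate}[(i)]
\item the set $N$, if $\tN=N$;
\item in type $E_6$, an element with an eigenvalue of order $12$;
\item in type $D_m$ with $m\ge5$, an element whose image in $S_m$ has cycle type $(m-1,1)$;
\item in type $D_4$, an element that permutes the frames cyclically.
\end{enumerate}
Consequently no coset of $N$ in $\tN$ is confined.
\end{lem}

\begin{proof}
(i) If $N'$ is not normal, its normalizer is a proper subgroup, and misses a conjugacy class by Jordan's theorem. If $N'$ is normal and $N'b$ contains $1$, then $N'b=N'$ misses a class.

(ii) The subgroup $N'$ has type $A_5A_1$ or $A_2^3$. An automorphism of $A_5A_1$ has no eigenvalue of order $12$. An automorphism $x$ of $A_2^3$ with such an eigenvalue must interchange two components, and $x^2$ must act on them with order $6$. Now $x^2$ acts by a sign on the discriminant group $\Z/3$ of each component. The three signs agree, because $x^2$ preserves the $E_6$ lattice, and the sign on the third component is $+1$. So $x^2$ acts on each component through $S_3$, a contradiction.

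(iii) Here $N'$ is a product of groups $W(D_{a})$, for a partition of the coordinates into at least two parts of sizes $a\ge2$. A permutation of type $(m-1,1)$ preserves no such partition, as one sees from the part containing its fixed point.

(iv) Here $N'$ is generated by the reflections of one frame.

Every coset of $N$ contains one of the listed sets. In type $E_6$ take $\pm c$ for a Coxeter element $c$.
\end{proof}

\begin{lem}\label{coxeter}
No proper reflection subgroup of $N$ contains a Coxeter element of $N$.
\end{lem}

\begin{proof}
A Coxeter element $c$ has no fixed vector. If it lies in a reflection subgroup $N'$, it is a product of $\dim Y$ reflections of $N'$ \cite[Lemma 2]{Ca72}. All such factorizations of $c$ are related by Hurwitz moves \cite[Proposition 1.6.1]{Be03}, so the factors generate $N$.
\end{proof}

\begin{lem}\label{four}
Let $s\le4$. Suppose a subgroup $\Delta\subseteq N^s$ contains an $(\tN\wr S_s)$-conjugate of every subgroup of $N^s$ that is cyclic or isomorphic to $(\Z/2)^2$. Then $\Delta=N^s$.
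\end{lem}

\begin{proof}
We first show that each projection $\Delta_j\subseteq N$ is all of $N$. The elements $(w,\dots,w)$ show that $\Delta_j$ meets every $\tN$-class in $N$. Outside type D, Jordan's theorem applies. In type $D_m$ with $m\ge5$, the group $\Delta_j$ maps onto $S_m$ by Jordan's theorem and contains a sign change of exactly two coordinates, so it is $N$.

In type $D_4$, the group $\Delta_j$ contains a reflection, an element permuting the frames cyclically, and an element $x$ with $x^2=-1$. Its reflections generate a normal subgroup $N'$ with a root in every frame. Since $x$ preserves the span of these roots, the rank of $N'$ is even. In rank two $N'$ would have type $A_2$, which has no automorphism of order $4$. So $N'$ has rank four, and it equals $N$.

Suppose that $\Delta\ne N^s$. Apply Goursat's lemma to the first $j$ for which the projection to $N^j$ is not onto. It gives a simple group $\overline N$ and surjections $N^{j-1}\to\overline N$ and $N\to\overline N$ that agree on $\Delta$.

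If $\overline N$ is nonabelian, then $N=W(E_7)=\{\pm1\}\times\overline N$, as no other irreducible Weyl group has a nonabelian simple quotient. So there are two coordinates whose images in $\overline N$ have equal order for every element of $\Delta$. This fails for all conjugates of an element whose coordinates have distinct orders taken from $1,3,5,7$.

Otherwise a nontrivial character $(\chi_1,\dots,\chi_s):N^s\to\{\pm1\}$ is trivial on $\Delta$. Choose a reflection $w$ such that $J=\{j:\chi_j(w)=-1\}$ is nonempty. Every $\tN$-conjugate of $w$ is $N$-conjugate to $w$. So for any homomorphisms $f_1,\dots,f_s:(\Z/2)^2\to\langle w\rangle$, the hypothesis gives a permutation $\pi$ with $\prod_{j\in J}f_{\pi j}=1$. If $|J|$ is odd, take all $f_j$ equal and nontrivial. If $|J|=2$, take them pairwise distinct, which is possible because $s\le4$. If $|J|=4$, take exactly one of them nontrivial. Each choice gives a contradiction.
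\end{proof}

\subsection{Maximal tori over local fields}

Let $k$ be a finite extension of $\Q_\ell$, and let $\bH$ be an adjoint semisimple $k$-group with root system $\Psi$. The Galois action on the characters of any maximal torus lifts one fixed homomorphism $\theta:\Gal_k\to\Aut(\Psi)/W(\Psi)$.

\begin{thm}\label{exist}
Let $\psi:\Gal_k\to\Aut(\Psi)$ be a continuous homomorphism lifting $\theta$. Then $\psi$ is the action on a maximal torus of $\bH$, provided that $\bH$ is quasi-split \cite{Gi04,Ra04} or that $\psi$ has no nonzero fixed vector \cite[Section 10]{Ko86}.
\end{thm}

The second case follows from the first, since anisotropic maximal tori transfer to all inner forms.

\begin{lem}\label{local}
Let $\bH$ be absolutely simple, with Weyl group $N$ not of type A.
\begin{enumerate}[(i)]
\item Let $\gamma\in\Gal_k$ be a Frobenius lift. The actions of $\gamma$ on the maximal tori of $\bH$ form a subset of $\tN$ that is not confined.
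\item Suppose that $\theta$ is unramified and that $\ell$ does not divide the Coxeter number. Then $\bH$ has a tamely ramified maximal torus on which every generator of tame inertia acts as a Coxeter element.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\deg:\Gal_k\to\widehat\Z$ be the unramified quotient, and let $\eta$ be a ramified quadratic character. We give homomorphisms $\psi$ to which Theorem \ref{exist} applies, and whose values at $\gamma$ are as in Lemma \ref{confined}.

If $\tN=N$, take $\psi=\eta\cdot w^{\deg}$ for all $w\in N$. The image contains $-1$, and $\psi(\gamma)$ runs through $N$.

In type $E_6$, regard $\theta$ as a character with values in $\{\pm1\}$ and take $\psi=\theta\cdot c^{\deg}$. Neither $c$ nor $-c$ has a fixed vector.

In type $D_m$ with $m\ge4$, suppose first that $\theta$ has order at most two. In suitable coordinates, $\theta$ is the product of the signs of a signed permutation. Let $u$ be a signed $(m-1)$-cycle whose signs have product $\epsilon$. Let $\psi$ act by $\eta\cdot u^{\deg}$ on the first $m-1$ coordinates, and by $\theta\eta^{m-1}\epsilon^{\deg}$ on the last. Choose $\epsilon$ so that the latter character is nontrivial. Then $\psi$ has no fixed vector, and $\psi(\gamma)$ has cycle type $(m-1,1)$. For $m=4$ it permutes the frames cyclically.

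In the remaining case $\bH$ is a triality form of $D_4$, hence quasi-split \cite{Kn65}. Lift $\theta$ to the group of diagram automorphisms. These fix the central simple root and the highest root, which lie in different frames, so they fix all frames. They commute with the product $u$ of the reflections in these two roots, and $u$ permutes the frames cyclically. Take $\psi=\theta\cdot u^{\deg}$.

(ii) Let $q$ be the order of the residue field. The characters of $N$ are rational, so $c^j$ is conjugate to $c$ whenever $j$ is prime to the order of $c$. The class of $c$ is stable under $\tN$. Hence there is $b$ above $\theta(\Frob)$ with $bcb^{-1}=c^q$. The pair $(b,c)$ defines a homomorphism on the tame quotient of $\Gal_k$ that lifts $\theta$ and has no fixed vector.
\end{proof}

\section{The proof}

\subsection{Blocks}\label{blocks}

We keep the notation of Section \ref{tori} and assume (a) or (b). Let $X_\tau\subseteq X$ be spanned by the differences of elements of $\widetilde\Omega_\tau$, and let $\Omega_\tau\subset X_\tau$ be the translate of $\widetilde\Omega_\tau$ with mean zero. Let $\lambda\mid\ell$ be the place induced by $\tau$. By Theorem \ref{known}(iii), $\Omega_\tau$ is isomorphic to $\Omega$, and the roots of $\bG_\lambda$ span $X_\tau$. These roots form $\Phi_\ell\cap X_\tau$. The other roots of $\Phi_\ell$ are orthogonal to $X_\tau$. Fix $\tau_0$ inducing $\lambda_0$.

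The \emph{blocks} of $\tau$ are the subspaces $Y\subseteq X_\tau$ that correspond to the $X_i$. Each carries the Weyl group $N_Y$ of its factor, which we extend by the identity on $Y^\perp$. By Lemma \ref{dominance}(i), these data do not depend on the isomorphism $\Omega_\tau\cong\Omega$, so $\cA$ permutes them. For $\tau=\tau_0$ the groups $N_Y$ are irreducible factors of $W_{\ell_0}$. By transitivity, every $N_Y$ lies in $\cA^0$.

\begin{lem}
Any two blocks are equal or orthogonal, and $N_Y$ depends only on $Y$.
\end{lem}

\begin{proof}
Let $Y$ be a block of $\tau$ that is not orthogonal to $X_{\tau'}$. Using $\cA$, we may assume $\tau=\tau_0$. The irreducible root system $\Phi_{\ell_0}\cap Y$ then lies in $X_{\tau'}$. By Lemma \ref{dominance}(i), there is a block $Y'$ of $\tau'$ with $Y\subseteq Y'$ and $N_Y\subseteq N_{Y'}$. Exchanging $\tau$ and $\tau'$ gives equality.
\end{proof}

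Thus $W_\ell=\prod_YW_{\ell,Y}$, where $W_{\ell,Y}\subseteq N_Y$ is a reflection subgroup of full rank. We say that $Y$ is \emph{full} at $\ell$ if $W_{\ell,Y}=N_Y$. All blocks of $\tau_0$ are full at $\ell_0$. By Lemma \ref{dominance}(ii), $\rho_\lambda$ is Lie-irreducible of type $(\fg,V)$ once all blocks of $\tau$ are full at $\ell$. Blocks of type A are always full, and \emph{we discard them from now on}.

A \emph{packet} is an orbit of $\cA^0$ on the blocks. It consists of at most $r$ blocks of one embedding. The group $\Gal_\Q$ acts on the packets through $\cA/\cA^0$. Every packet has a Galois translate among the blocks of $\tau_0$.

Fix a generic place $v_0$, and let $L$ be the field attached to it in Lemma \ref{frob}(i). Let $\Sigma$ consist of the primes that are at most $n$, lie below $v_0$, or ramify in $L$. If $\ell\notin\Sigma$, then by Lemma \ref{frob}(ii) the group $\bG_\ell$ splits over an unramified extension. If moreover $\ell$ splits completely in $L$, then $\bG_\ell$ is split.

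\subsection{From one prime to infinitely many}

\begin{lem}\label{stepone}
Suppose that $r=1$, and let $Y$ be a block that is full at $\ell_0$. Then for infinitely many $\ell$, some Galois translate of $Y$ is full at $\ell$.
\end{lem}

\begin{proof}
Let $\Gal_k$ be the stabilizer of $Y$ in $\Gal_{\Q_{\ell_0}}$. Then $\bG_{\ell_0}^{\ad}$ has a direct factor $\Res_{k/\Q_{\ell_0}}\bH$, where $\bH$ has root system $\Phi_{\ell_0}\cap Y$. Let $\gamma\in\Gal_k$ be a Frobenius lift. By Lemmas \ref{local}(i) and \ref{frob}(iii), there are finitely many generic places $v_j$ such that the set $\{\phi_{v_j}(\gamma)|_Y\}$ is not confined.

Let $M/\Q$ be a finite Galois extension through which all $\phi_{v_j}$ factor. Infinitely many primes $\ell$, prime to the $v_j$, have $\Frob_\ell=g\gamma g^{-1}$ in $\Gal(M/\Q)$ for some $g$. For such $\ell$, the block $gY$ is fixed by $\Frob_\ell$, and the set $\{\phi_{v_j}(\Frob_\ell)|_{gY}\}$ is not confined. By Lemma \ref{frob}(ii), all its elements are conjugate into one coset $W_{\ell,gY}\,b$, where $b$ normalizes $W_{\ell,gY}$. So this coset is not small, and $gY$ is full at $\ell$.
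\end{proof}

\begin{lem}\label{steptwo}
Let $\cP$ be a union of packets, all of whose blocks are full at some $\ell_1\notin\Sigma$. Then there is a set of primes $\ell\notin\Sigma$ of positive density, all split completely in $L$, at each of which some Galois translate of $\cP$ consists of full blocks.
\end{lem}

\begin{proof}
Each block of $\cP$ belongs to a simple factor $\Res_{k/\Q_{\ell_1}}\bH$ of $\bG_{\ell_1}^{\ad}$, where $k$ and $\theta$ are unramified. The Coxeter number of $\bH$ is at most $n<\ell_1$. Apply Lemma \ref{local}(ii) to all these factors, and then Lemma \ref{frob}(iii). We obtain a generic $v$ and an element $\gamma$ of the inertia group at $\ell_1$ such that $\phi_v(\gamma)$ acts as a Coxeter element on every block of $\cP$. This property is preserved by $\cA^0$-conjugation. Also $\gamma$ is trivial on $L$.

Consider the primes $\ell\notin\Sigma$, prime to $v$, with $\Frob_\ell=g\gamma g^{-1}$ on the compositum of $L$ and the field cut out by $\phi_v$. They have positive density and split completely in $L$. For them $\bG_\ell$ is split, so $\phi_v(\Frob_\ell)$ is $\cA^0$-conjugate to an element of $W_\ell$. That element acts as a Coxeter element on every block of $g\cP$. These blocks are full by Lemma \ref{coxeter}.
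\end{proof}

\subsection{Independent Frobenius tori}

For a set $\cP$ of blocks, write $N_\cP=\prod_{Y\in\cP}N_Y$. Let $\cO$ be an orbit of $\cA$ on the blocks. Then $N_\cO$ is normal in $\cA$, and $\Gal_\Q$ permutes the packets of $\cO$ transitively. Using $\cA$, we identify all pairs $(Y,N_Y)$ for $Y\in\cO$ with one pair, whose group we call $N$. Any two such identifications differ by an element of $\tN$.

\begin{lem}\label{stepthree}
Suppose that $r\le4$. Suppose that there are infinitely many $\ell\notin\Sigma$, split completely in $L$, at which some packet of $\cO$ consists of full blocks. Then for every $t\ge1$ there are generic places $v_1,\dots,v_t$ such that the image $\Gamma$ of
$$(\phi_{v_1},\dots,\phi_{v_t}):\Gal_\Q\to\cA^t$$
contains $N_\cO^t$.
\end{lem}

\begin{proof}
Let $s\le4$ be the size of the packets in $\cO$. For each $j\le t$, and each subgroup $C\subseteq N^s$ that is cyclic or isomorphic to $(\Z/2)^2$, choose a prime $\ell_{j,C}$ as in the hypothesis. Choose these primes to be distinct.

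Let $\ell=\ell_{j,C}$, and let $\cP$ be its full packet. The group $C$ is a quotient of $\Gal_{\Q_\ell}$, and $N^s\cong N_\cP\subseteq W_\ell$. By Theorem \ref{exist}, the split group $\bG_\ell$ has a maximal torus $\bS$ such that $\phi_{\bS}$ has image $C$. By Lemma \ref{frob}(iii), choose $v_j$ to realize this torus at every $\ell_{j,C}$, and a split torus at every $\ell_{j',C}$ with $j'\ne j$.

Fix a packet $\cP_0\subseteq\cO$. Let $\Delta_j$ be the group of $x\in N_{\cP_0}$ such that $(1,\dots,x,\dots,1)\in\Gamma$, with $x$ in position $j$. The image in $\Gamma$ of the decomposition group at $\ell_{j,C}$ is trivial outside position $j$. In position $j$ it is an $\cA^0$-conjugate of $C\subseteq N_\cP$. Conjugating by a Galois element that takes $\cP$ to $\cP_0$, we find an $(\tN\wr S_s)$-conjugate of $C$ inside $\Delta_j$. Lemma \ref{four} gives $\Delta_j=N_{\cP_0}$. This holds for every $j$ and every $\cP_0$.
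\end{proof}

\begin{lem}\label{stepfour}
Under the hypotheses of Lemma \ref{stepthree}, all blocks of $\cO$ are full at a density one set of primes.
\end{lem}

\begin{proof}
For $x\in\cA$ and $Y\in\cO$, let $e\ge1$ be minimal with $x^eY=Y$. We call $x^e|_Y\in\tN$ a \emph{return map} of $x$. For a small coset $C$, let $\cA_C$ be the set of $x\in\cA$ having a return map that is $\tN$-conjugate into $C$. This set is stable under conjugation.

No coset $N_\cO x$ is contained in $\cA_C$. To see this, pick one block in each cycle of $x$ on $\cO$. As $x$ varies in the coset, the return maps at these blocks vary independently through cosets of $N$. By Lemma \ref{confined}, each can be chosen not conjugate into $C$. The other return maps are conjugate to these.

Take $v_1,\dots,v_t$ as in Lemma \ref{stepthree}. Counting in each coset of $N_\cO^t$ shows that the proportion of $\Gamma$ lying in $\cA_C^t$ is at most $(1-|N_\cO|^{-1})^t$.

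Now let $\ell$ be prime to the $v_j$ and unramified for all $\phi_{v_j}$. Suppose that $Y\in\cO$ is not full at $\ell$. The elements $\phi_{\bS}(\Frob_\ell)$ lie in one coset $W_\ell x$, so their return maps at $Y$ lie in the small coset $C=W_{\ell,Y}\cdot x^e|_Y$. By Lemma \ref{frob}(ii), the image of $\Frob_\ell$ in $\Gamma$ lies in $\cA_C^t$.

Let $\kappa$ be the number of small cosets. By Chebotarev's theorem, such primes have upper density at most $\kappa(1-|N_\cO|^{-1})^t$. Since $t$ is arbitrary, they have density zero.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{main2}}\label{end}

For Theorem \ref{main}(ii), apply Lemma \ref{steptwo} to the set of blocks of $\tau_0$, with $\ell_1=\ell_0$. A Galois translate of this set is the set of blocks of some $\tau$. Lemma \ref{dominance}(ii) applies to the place induced by $\tau$.

For Theorem \ref{main}(i), let $\cO$ be an orbit of $\cA$ on the blocks. It contains a packet that is full at $\ell_0$. So it contains a packet that is full at some $\ell_1\notin\Sigma$: either $\ell_1=\ell_0$ will do, or $r=1$ and Lemma \ref{stepone} applies. By Lemmas \ref{steptwo} and \ref{stepfour}, all blocks of $\cO$ are full at a density one set of primes. Intersect these sets over the finitely many orbits, and apply Lemma \ref{dominance}(ii) and Theorem \ref{known}(iv). \qed

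\medskip
We turn to Corollary \ref{main2}. In all three cases the $n_i$ are pairwise coprime, so $r\le1$ by Lemma \ref{saturated}. In cases (i) and (ii), the same lemma shows that $(\fg,V)$ is saturated. All representations of $\SO_{2m+1}$ are orthogonal, so (a) holds.

In case (iii), the Hodge--Tate cocharacter takes values in $\bG_{\lambda_0}^\circ$ \cite{Sen73}. Hence all weights of $V$, and of each $V_i$, have multiplicity one. By \cite[Theorem 4.6.3]{Ho95}, the irreducible representations with this property in the types of Lemma \ref{saturated} are the following:
\begin{itemize}
\item the symmetric and exterior powers of the standard representation of $A_2$ or $A_3$, and their duals;
\item the standard representation of $C_4$;
\item the standard and half-spin representations of $D_m$.
\end{itemize}
So a factor that is not saturated is the standard representation of some $\SO_{2m}$ with $m\geq 3$, up to triality. If such a factor occurs, the other factors have odd dimension. They are then saturated, and so is their tensor product. Thus (b) holds. \qed

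\subsection{Proof of Proposition \ref{five}}\label{example}

Let $G$ be the split group of type $G_2$ over $\Z[1/2]$, with its long root subgroup $\SL_3$. For $h\in\SL_3$ put $a=\mathrm{tr}\,h$ and $b=\mathrm{tr}\,h^{-1}$. The fundamental characters of $G$ restrict to $a+b+1$ and $ab+a+b-1$. Hence
$$s=a+b,\qquad D=(a-b)^2$$
extend to generators of the ring of class functions on $G$. By Steinberg's cross-section \cite{St65}, the map $(s,D):G(\Z_\ell)\to\Z_\ell^2$ is onto for odd $\ell$.

Put $R_\ell=\Z[i]\otimes\Z_\ell$, and let $\Pi$ be the product over odd $\ell$ of the groups
$$\Pi_\ell=\begin{cases}G(\Z_\ell)^3\times G(R_\ell)=G(\Z_\ell)^5&\text{if }\ell\equiv1\pmod4,\\ G(\Z_\ell)^3\times\SL_3(R_\ell)&\text{if }\ell\equiv3\pmod4.\end{cases}$$
The two maps $R_\ell\to\overline\Q_\ell$ embed $\Pi_\ell$ in $G(\overline\Q_\ell)^5$. Let $\rho_\ell$ be the tensor product of the five $7$-dimensional representations. Its monodromy group is $G^5$ in the first case and $G^3\times\SL_3^2$ in the second. This gives (ii).

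An element of $\Pi_\ell$ determines an unordered list of five pairs $(s,D)$. Let $\mathcal F$ be the set of $g\in\Pi$ for which this list is the same for every $\ell$ and has the form
\begin{equation}\label{list}
(s_1,D_1),\quad(s_2,D_2),\quad(s_3,D_3),\quad(z,dy^2),\quad(\bar z,d\bar y^2).
\end{equation}
Here $s_j,D_j\in\Z$ and $y,z\in\Z[i]$, and $d$ is a squarefree product of primes congruent to $1$ modulo $4$. The coefficients of the characteristic polynomial of $\rho_\ell(g)$ are symmetric polynomials over $\Q$ in the five pairs. This gives (i).

It remains to show that $\mathcal F$ is dense. Every list \eqref{list} is attained in every $\Pi_\ell$. For $\ell\equiv1\pmod4$ this follows from the cross-section. For $\ell\equiv3\pmod4$, the number $d$ is the square of a unit of $R_\ell$, and a companion matrix in $\SL_3(R_\ell)$ attains $a,b=(z\pm y\sqrt d)/2$.

So it suffices to approximate given elements $g_\ell\in\Pi_\ell$ for finitely many $\ell$. We may assume that their components are regular semisimple with $D\ne0$. Near such points the map $(s,D)$ on $G$ and the map $(a,b)$ on $\SL_3$ are open.

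Let $\ell\equiv1\pmod4$ be one of the given primes. The group $\Q_\ell^\times/\Q_\ell^{\times2}$ has four elements, so two of the five values of $D$ lie in the same square class. List these two pairs last. By Dirichlet's theorem we can choose one $d$, of the allowed form, that lies in the selected class at each such $\ell$. Then at every given prime, the list of $g_\ell$ has the form \eqref{list} with $s_j,D_j\in\Z_\ell$ and $y,z\in R_\ell$. The Chinese remainder theorem approximates these values simultaneously by elements of $\Z$ and $\Z[i]$. By openness, the resulting list is attained by elements close to the $g_\ell$. \qed

\end{document}
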